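\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\HN}{\mathscr{H}_N}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ep}{\varepsilon}

\title{Equipartition of energy for the Coulomb gas on the sphere}
\author{Claude}
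\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the logarithmic energy of the Coulomb gas of $N$ particles on the sphere, at inverse temperature $\beta$, exceeds the minimal energy by $(1+o(1))N/\beta$, on average and with exponentially high probability. This holds when $N,\beta\to\infty$ with $\log\beta=o(N^a)$, for an absolute constant $a>0$; the lower bound needs no relation between $N$ and $\beta$. Consequently the gas reaches the precision $c\log N$ of Smale's 7th problem at the sharp threshold $\beta=N/(c\log N)$. The proof uses the recently established universal optimality of the triangular lattice.
\end{abstract}

\section{Introduction and statement of the results}

\paragraph{Smale's 7th problem.}
Write $\S$ for the unit sphere of $\R^3$ and $|\cdot|$ for the Euclidean norm. The logarithmic energy of $x=(x_1,\ldots,x_N)\in\S^N$ is
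$$
\HN(x):=\sum_{i\neq j}\log\frac1{|x_i-x_j|}.
$$
\cite{Sma00} asked for an algorithm which produces, in time polynomial in $N$, a configuration such that
\begin{equation}\label{Smale}
\HN(x)-\min\HN\leq c\log N
\end{equation}
with a constant $c$ that does not depend on $N$.

\paragraph{The minimal energy.}
\cite{BS18} proved that
$$
\min\HN=\big(\tfrac12-\log2\big)N^2-\tfrac12N\log N+C_{\log}N+o(N).
$$
The value of $C_{\log}$ predicted by \cite{BHS12} is the one given by the triangular lattice. It was confirmed by \cite{OAIa}, who proved that this lattice is universally optimal. Rigidity estimates have followed. \cite{MS26} control the Voronoi cells of low energy configurations on flat tori, and \citet[Appendix B]{Che26} bounds the number of non-hexagonal cells on the sphere, given sharp Gaussian certificates. On the constructive side, \cite{Kab26} arrange points in belts of triangular lattice and obtain, under a locality assumption, the expansion above with an error $\cO(N^{2/3})$. All these errors remain much larger than $\log N$.

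\paragraph{The Coulomb gas on the sphere.}
Let $\sigma$ be the uniform probability measure on $\S$. The Coulomb gas at inverse temperature $\beta$ is the random configuration with law
$$
\P_{N,\beta}(\d x):=\frac1{Z_{N,\beta}}\,\e^{-\beta\HN(x)}\sigma^{\otimes N}(\d x),
$$
where $Z_{N,\beta}$ is the partition function; $\E_\beta$ denotes the corresponding expectation. \cite{BH19} showed that, for $\beta\geq1$,
\begin{equation}\label{BH}
\E_\beta[\HN]-\min\HN\leq\frac N\beta\big(\log\beta+8\log N\big),
\end{equation}
together with a deviation bound on the same scale. Thus the gas satisfies \eqref{Smale} once $\beta$ is of order $N$. We know of no later improvement of \eqref{BH} in that regime. The free energy expansions of \cite{AS21} allow $\beta$ to depend on $N$, but their remainders grow linearly with $\beta$. The low temperature results of \cite{AR23} concern separation and equidistribution.

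If the gas behaved like a harmonic crystal, as is assumed in the physics literature \citep{AJ81}, each of its $2N$ degrees of freedom would carry the energy $1/(2\beta)$, and the left side of \eqref{BH} would be $N/\beta$. Our main result says that this is the case, although the minimizers of $\HN$ are unknown.

\begin{theorem}\label{th:main}
Let $a:=10^{-4}$. There is an absolute constant $C$ with the following property. For $N\geq2$ and $\beta\geq1$, set
$$
X:=\frac\beta N\big(\HN(x)-\min\HN\big),\qquad \ep_-:=\beta^{-a}+N^{-a},\qquad \ep_+:=\ep_-+N^{-a}\log\beta.
$$
Then
$$
1-C\ep_-\leq\E_\beta[X]\leq1+C\ep_+,
$$
and, for every $0<t\leq1$,
$$
\P_{N,\beta}(X\geq1+t)\leq\e^{-N(t^2/4-C\ep_+^2)},\qquad
\P_{N,\beta}(X\leq1-t)\leq\e^{-N(t^2/2-C\ep_-^2)}.
$$
\end{theorem}

In particular the factor $\log\beta+8\log N$ in \eqref{BH} can be replaced by a constant for all $1\leq\beta\leq\exp(N^a)$. At $\beta=N$, where \eqref{BH} gives $9\log N$, the mean excess energy tends to $1$. We also find the exact temperature at which Smale's precision is reached.

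\begin{corollary}\label{cor}
Fix $c>0$ and $0<t<1$, and let $N$ be large enough. If $\beta\geq(1+t)N/(c\log N)$, then \eqref{Smale} holds with probability at least $1-\e^{-t^2N/5}$. If $0<\beta\leq(1-t)N/(c\log N)$, then it holds with probability at most $\e^{-t^2N/5}$.
\end{corollary}

The upper bounds come from an expansion of the free energy relative to the ground state.

\begin{theorem}\label{th:free}
There are absolute constants $\kappa\in\R$ and $C>0$ such that, for all $N\geq2$ and $\beta\geq1$,
$$
\Big|\log Z_{N,\beta}+\beta\min\HN+N\log\beta-\kappa N\Big|\leq CN\big(\beta^{-2a}+N^{-2a}\log\beta\big).
$$
\end{theorem}

The constant $\kappa$ is the limit of the quantities \eqref{kappa}, which involve only the Hessian of the triangular lattice.

We have not tried to optimize $a$. The upper bound of Theorem~\ref{th:main} matches the lower bound only when $\log\beta=o(N^a)$. We do not know whether it stays true, without the term $N^{-a}\log\beta$, at still lower temperatures, where it would depend on the degeneracy of the defects of near-minimizers. Nor do we address the cost of sampling from $\P_{N,\beta}$.

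A lower bound on $Z_{N,\beta}$ alone leaves a factor $\log\beta$ in \eqref{BH}, see Section~\ref{sec:Gibbs}. To remove it one must also bound $Z_{N,\beta}$ from above, and so exclude that many particles can move at almost no cost. We show that, near any configuration of low energy, the energy is a strictly convex function of most of the particles, with an essentially fixed Hessian. This is Proposition~\ref{pr:key}, from which the theorems are derived in Section~\ref{sec:proof}. Its proof, in Section~\ref{sec:key}, rests on one deep input, Theorem~\ref{th:UO}, which is quoted from recent computer-assisted preprints.

\section{A first bound on the partition function}
\label{sec:Gibbs}

From now on $c,C$ are positive absolute constants which may change from line to line. Set
$$
\cZ_\beta:=\e^{\beta\min\HN}Z_{N,\beta}.
$$
This is a non-increasing function of $\beta\geq0$ with $\cZ_0=1$, and
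\begin{equation}\label{Laplace}
\E_\beta\big[\e^{\tau NX}\big]=\frac{\cZ_{(1-\tau)\beta}}{\cZ_\beta},\qquad\tau\leq1.
\end{equation}

\begin{lemma}\label{le:smear}
Let $0<t\leq1/2$. Replace $k$ points of a configuration by independent random points, uniform in the caps of $\sigma$-measure $t$ centered at them. Then the mean energy exceeds the initial energy by at most $kNt$.
\end{lemma}

\begin{proof}
Fix $x,p\in\S$. The function $y\mapsto\log\frac1{|y-p|}-\log\frac2{|y+x|}$ is superharmonic on $\S\setminus\{-x\}$, because both terms have Laplacian $1/2$ away from their poles. Its mean over the cap centered at $x$ is therefore at most $\log\frac1{|x-p|}$. For $y$ uniform in the cap, $\tau:=|y-x|^2/4$ is uniform in $[0,t]$, and $\log\frac2{|y+x|}=-\frac12\log(1-\tau)\leq\tau$. So the mean of $\log\frac1{|y-p|}$ is at most $\log\frac1{|x-p|}+t/2$. Each point occurs in $2(N-1)$ terms of $\HN$, and we move the points one at a time.
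\end{proof}

We shall use the separation theorem of \cite{Dra02}: every minimizer $x^*$ of $\HN$ satisfies
\begin{equation}\label{sep}
\min_{i\neq j}|x_i^*-x_j^*|\geq\frac2{\sqrt{N-1}}.
\end{equation}

\begin{proposition}\label{pr:rough}
For $N\geq2$ and $\beta\geq1$ we have $\log\cZ_\beta\geq-N(\log\beta+3)$. Consequently
$$
\E_\beta[X]\leq\log\beta+3,\qquad\P_{N,\beta}(X>\log\beta+4)\leq\e^{-N}.
$$
\end{proposition}

\begin{proof}
Take $t=1/(4\beta N)$. By \eqref{sep}, the caps of measure $t$ centered at the points of a minimizer are disjoint, so the $N!$ orderings of their product are disjoint subsets of $\S^N$. Jensen's inequality and Lemma~\ref{le:smear} give
$$
\cZ_\beta\geq N!\,t^N\e^{-\beta N^2t}\geq(4\e\beta)^{-N}\e^{-N/4}\geq\beta^{-N}\e^{-3N}.
$$
As in \citet[Section 2]{BH19}, the two consequences follow from such a lower bound: apply the inequalities of Jensen and Markov to \eqref{Laplace} with $\tau=1$.
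\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:free}}
\label{sec:proof}

We dilate $\S$ to the sphere $\Sigma$ of area $N$, whose radius is $\rho:=\sqrt{N/4\pi}$. This adds a constant to $\HN$ and does not affect $\cZ_\beta$ or $X$. The area measure on $\Sigma$ is denoted by $\vol$ or $\d y$. For a symmetric matrix $T$ we write $T[v]:=v\cdot Tv$, and $\|T\|$ is its operator norm.

In what follows $\ell$ is an integer larger than a suitable absolute constant, and
$$
L:=\ell^3,\qquad h:=\ell^{-8},\qquad A:=2500,\qquad N\geq\ell^A.
$$
In Section~\ref{sec:key} we define a symmetric $2L^2\times2L^2$ matrix $Q$, which depends only on $\ell$ and satisfies
\begin{equation}\label{Qbounds}
c\,\ell^{-6}\leq Q\leq C\log\ell,\qquad\tr Q^{-1}\leq CL^2\log\ell.
\end{equation}
A \emph{pattern} $\omega$ consists of:
\begin{itemize}
\item a multiple $n$ of $L^2$ with $0\leq N-n\leq CN/\ell$;
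\item smooth $1$-Lipschitz embeddings $\chi_1,\ldots,\chi_n:[-2h,2h]^2\to\Sigma$, with disjoint images and with Jacobians in $[1-\ell^{-2},1]$;
\item a $2n\times2n$ matrix $K\geq0$ with $\tr K\leq CN/\ell^2$.
\end{itemize}
Given a pattern, let $Q^\oplus$ be the direct sum of $n/L^2$ copies of $Q$, let $\cC:=[-h,h]^{2n}$, and for $y\in\Sigma^{N-n}$ set
$$
F_y(v):=\HN\big(\chi_1(v_1),\ldots,\chi_n(v_n),y\big)-\min\HN\geq0,\qquad v\in2\cC.
$$
Call $y$ \emph{admissible} if its points are distinct, lie outside the images of the $\chi_i$, and
\begin{equation}\label{Hess}
\big\|\nabla^2F_y(v)-Q^\oplus-K\big\|\leq Ch\qquad\text{for all }v\in2\cC.
\end{equation}
The constants in these two definitions are fixed once and for all by the next statement, which is the heart of the paper.

\begin{proposition}\label{pr:key}
There is a family of at most $\frac12\e^{N/\ell}$ patterns with the following property. Every $x\in\Sigma^N$ with $\HN(x)-\min\HN\leq\ell^{-101}N$ can be relabeled as $(\chi_1(v_1^0),\ldots,\chi_n(v^0_n),y)$ for some pattern of the family, some $v^0\in\cC$ and some admissible $y$.
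\end{proposition}

We first turn this into a two-sided estimate of $\cZ_\beta$. For $\mathcal D\subset2\cC$, put
$$
I_\beta(\omega,\mathcal D):=\frac{N!}{(N-n)!\,N^N}\int_{y\text{ admissible}}\int_{\mathcal D}\e^{-\beta F_y(v)}\,\d v\,\d y.
$$
If $\beta\geq\ell^A$ then, with maxima taken over the family,
\begin{equation}\label{sandwich}
\e^{-N/\ell}\max_\omega I_\beta(\omega,2\cC)\leq\cZ_\beta\leq\e^{N/\ell}\max_\omega I_\beta(\omega,\cC).
\end{equation}
For the left inequality, note that the $N!/(N-n)!$ ways of choosing which particles occupy the images of $\chi_1,\dots,\chi_n$ give disjoint events, and that the product of the Jacobians is at least $\e^{-N/\ell}$. For the right one, Proposition~\ref{pr:rough} shows that the configurations covered by Proposition~\ref{pr:key} have probability at least $1/2$, and we take a union bound.

\begin{proof}[Proof of Theorem~\ref{th:free}]
Define
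\begin{equation}\label{kappa}
\kappa_\ell:=\log(2\pi)-1-\frac{\log\det Q}{2L^2},
\end{equation}
so that $|\kappa_\ell|\leq C\log\ell$ by \eqref{Qbounds}. We claim that
\begin{equation}\label{claim}
\Big|\frac1N\log\cZ_\beta+\log\beta-\kappa_\ell\Big|\leq C\,\frac{\log\beta}\ell\qquad\text{whenever }N,\beta\geq\ell^A.
\end{equation}

\emph{Upper bound.} Fix a pattern and an admissible $y$, and let $\hat v$ minimize $F_y$ on $\cC$. For $v\in\cC$ we have $\nabla F_y(\hat v)\cdot(v-\hat v)\geq0$. Since $F_y(\hat v)\geq0$ and $K\geq0$, \eqref{Hess} gives $F_y(v)\geq\frac12(Q^\oplus-Ch)[v-\hat v]$. By \eqref{Qbounds} we have $Ch\leq Q/2$, and so
$$
\log\det(Q^\oplus-Ch)\geq\log\det Q^\oplus-Ch\,n\log\ell.
$$
Computing the Gaussian integral,
$$
I_\beta(\omega,\cC)\leq\frac{N!}{N^N}\,\frac{N^{N-n}}{(N-n)!}\Big(\frac{2\pi}\beta\Big)^n(\det Q)^{-n/(2L^2)}\,\e^{N/\ell}.
$$
The first factor is $\e^{-N+\cO(\log N)}$. Because $N-n\leq CN/\ell$, the second is at most $\e^{CN(\log\ell)/\ell}$, and replacing $n$ by $N$ in the others costs at most $\e^{CN(\log\beta)/\ell}$. With \eqref{sandwich}, this is the upper bound in \eqref{claim}.

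\emph{Lower bound.} Apply Proposition~\ref{pr:key} to a minimizer. Then $F_y(v^0)=0$ and $\nabla F_y(v^0)=0$, so \eqref{Hess} gives
$$
F_y(v^0+\xi)\leq\tfrac12T[\xi]\quad\text{for }\xi\in\cC,\qquad T:=Q^\oplus+K+\ell^{-1}.
$$
Let the $N-n$ remaining particles vary in the caps of area $1/\beta$ centered at the points of $y$. By \eqref{sep}, the points of the minimizer are at mutual distances at least $1/\sqrt\pi$ on $\Sigma$, so these caps and the images of the $\chi_i$ are pairwise disjoint. Jensen's inequality and Lemma~\ref{le:smear}, applied for each fixed $\xi$, yield
$$
\cZ_\beta\geq\frac{N!}{N^N}\,\e^{-N/\ell}(\e\beta)^{-(N-n)}\int_\cC\e^{-\beta T[\xi]/2}\,\d\xi.
$$
The inequality of \cite{Sid67} states that a centered Gaussian vector satisfies $\P(\max_k|\xi_k|\leq h)\geq\prod_k\P(|\xi_k|\leq h)$. For the covariance $(\beta T)^{-1}\leq\ell/\beta$, each factor is at least $1-1/\ell$. The last integral is thus at least $\e^{-CN/\ell}(2\pi/\beta)^n(\det T)^{-1/2}$. Finally, by concavity of $\log\det$,
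$$
\log\det T\leq\log\det Q^\oplus+\ell^{-1}\tr(Q^\oplus)^{-1}+\ell\tr K\leq\log\det Q^\oplus+CN\,\frac{\log\ell}\ell.
$$
This proves \eqref{claim}.

Taking $N=\beta=(2\ell)^A$ in \eqref{claim} shows that $|\kappa_\ell-\kappa_{\ell'}|\leq C(\log\ell)/\ell$ for $\ell\leq\ell'\leq2\ell$. Hence $\kappa_\ell$ has a limit $\kappa$, and $|\kappa_\ell-\kappa|\leq C(\log\ell)/\ell$. If $\min(N,\beta)$ is large, the theorem follows by choosing $\ell=\lfloor\min(N,\beta)^{1/A}\rfloor$, since $1/A=4a$. If $\min(N,\beta)$ is bounded, it follows from $-N(\log\beta+3)\leq\log\cZ_\beta\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Upper bounds.} Let $\delta:=\beta^{-2a}+N^{-2a}\log\beta$, so that $\delta\leq\min(\ep_+,\ep_+^2)$. By \eqref{Laplace} and Theorem~\ref{th:free}, or by Proposition~\ref{pr:rough} when $\beta\leq2$,
$$
\E_\beta\big[\e^{\tau NX}\big]\leq(1-\tau)^{-N}\e^{CN\delta},\qquad0\leq\tau\leq\tfrac12.
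$$
Jensen's inequality gives $\E_\beta[X]\leq1+\tau+C\delta/\tau$, and we take $\tau=\min(\frac12,\sqrt\delta)$. Markov's inequality with $\tau=t/(1+t)$ gives the upper tail, because $t-\log(1+t)\geq t^2/4$ on $[0,1]$.

\emph{Lower bounds.} We show that
\begin{equation}\label{ratio}
\E_\beta\big[\e^{-\tau NX}\big]=\frac{\cZ_{(1+\tau)\beta}}{\cZ_\beta}\leq(1+\tau)^{-N}\e^{CN\ep_-^2},\qquad0\leq\tau\leq1.
\end{equation}
Since the ratio is at most $1$, we may assume that $\ell:=\lfloor\min(N,\beta)^{1/A}\rfloor$ is large and that $\tau\geq1/\ell$; note that $1/\ell\leq C\ep_-^2$. Fix a pattern, an admissible $y$, and a minimizer $\hat v$ of $F_y$ on $\cC$. By \eqref{Qbounds} and \eqref{Hess}, the Hessian of $F_y$ lies between $(1\pm C\ell^{-2})(Q^\oplus+K)$ on $2\cC$. For $v\in\cC$ and $1\leq\lambda\leq\sqrt2$, the point $\hat v+\lambda(v-\hat v)$ belongs to $2\cC$. The terms of order zero and one in the Taylor expansion at $\hat v$ are non-negative, hence
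$$
F_y\big(\hat v+\lambda(v-\hat v)\big)\leq\lambda^2(1+C\ell^{-2})F_y(v).
$$
Choose $\lambda$ so that $\lambda^2(1+C\ell^{-2})=1+\tau$. A change of variables gives $I_{(1+\tau)\beta}(\omega,\cC)\leq\lambda^{-2n}I_\beta(\omega,2\cC)$, and \eqref{ratio} follows from \eqref{sandwich}.

Now Jensen's inequality with $\tau=\ep_-/2$ gives the lower bound on the mean, and Markov's inequality with $\tau=t$ gives the lower tail.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The probability of \eqref{Smale} is non-decreasing in $\beta$, since its derivative is the covariance of two non-increasing functions of $\HN$. So it is enough to apply Theorem~\ref{th:main} at $\beta=(1\pm t)N/(c\log N)$, where $\ep_+\to0$.
\end{proof}

\section{Proof of Proposition \ref{pr:key}}
\label{sec:key}

Let $\Lambda\subset\R^2$ be the triangular lattice of density one. Its minimal distance is $d:=(2/\sqrt3)^{1/2}$, and $e_1,e_2,e_3$ denote minimal vectors with sum zero. For $s>0$ set
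$$
G_s(z):=\e^{-\pi s|z|^2},\qquad\theta(s):=\sum_{p\in\Lambda}G_s(p).
$$
Poisson's formula gives $\theta(s)=\theta(1/s)/s$. In particular $\theta(s)-1/s$ is positive, and is $\cO(\e^{-1/s})$ as $s\to0$. We also have
\begin{equation}\label{theta}
|\theta(\gamma s)-\theta(s)|\leq C|\gamma-1|/s,\qquad s>0,\quad\tfrac12\leq\gamma\leq2.
\end{equation}
The following is the periodic Gaussian case, after scaling, of the main theorem of \cite{OAIa}. A second proof, with a Lean formalization, is given in \cite{OAIb}.

\begin{theorem}[Universal optimality]\label{th:UO}
Let $\mathcal X\subset\R^2$ be a periodic set of density $\gamma$, with $k\geq1$ points $z_1,\ldots,z_k$ in a period cell. For every $s>0$,
$$
\frac1k\sum_{i=1}^k\ \sum_{z\in\mathcal X\setminus\{z_i\}}G_s(z_i-z)\geq\theta(s/\gamma)-1.
$$
\end{theorem}

\paragraph{Gaussian energies.}
Following an idea of \cite{PS20}, we write the logarithm as a mixture of Gaussians:
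\begin{equation}\label{Frullani}
\log\frac1{|z|}=\frac12\int_0^\infty\big(G_s(z)-\e^{-\pi s}\big)\frac{\d s}s.
\end{equation}
For a configuration $x\in\Sigma^N$ of distinct points, let $\nu:=\sum_i\delta_{x_i}-\vol$ and
$$
E_s:=\sum_{i\neq j}G_s(x_i-x_j),\qquad D_s:=\iint G_s(y-y')\,\nu(\d y)\nu(\d y')\geq0.
$$
Since $\int_\Sigma G_s(y-y')\,\d y'=(1-\e^{-sN})/s$ for $y\in\Sigma$, the excess over the lattice has two expressions,
\begin{equation}\label{W}
W_s:=\frac{D_s}N-\Big(\theta(s)-\frac1s\Big)=\frac{E_s}N-\big(\theta(s)-1\big)+\frac{\e^{-sN}}s.
\end{equation}
They show that $\cW(x):=\int_0^\infty|W_s|\,\d s/s$ is finite. By \eqref{Frullani}, the difference $\HN-\frac N2\int_0^\infty W_s\,\d s/s$ does not depend on the configuration.

\begin{lemma}\label{le:W}
For $N$ large, $\cW(x)\leq\frac2N\big(\HN(x)-\min\HN\big)+CN^{-1/20}$.
\end{lemma}

\begin{proof}
Let $s_1:=N^{-1/20}$. It suffices to prove that the negative part of $W_s$ always has integral at most $Cs_1$ against $\d s/s$, and that $\int_0^\infty W_s\,\d s/s\leq Cs_1$ for some configuration.

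\emph{The negative part.} For $s\leq s_1$ use $W_s\geq-(\theta(s)-1/s)$. For $s\geq s_1$ we average over patches, in the manner of \cite{GS95}. Take the square of side $N^{1/3}$ centered at the origin of a tangent plane, map it to $\Sigma$ by the exponential map, and apply a uniformly random rotation. The resulting patch has area $\alpha=N^{2/3}(1-\cO(N^{-1/3}))$. The number $k$ of particles in it has mean $\alpha$, and the Gaussian energy of these particles has mean at most $\alpha E_s/N$.

Pull the $k$ particles back to the square; this does not decrease their distances. Repeat them periodically, with a square period cell of side $N^{1/3}+N^{1/10}$, whose area we call $\alpha'$. The interaction of one copy with all others is at most $CN^2\exp(-sN^{1/5})\leq C/s$. The function $f(\gamma):=\gamma(\theta(s/\gamma)-1)$, with $f(0)=0$, is a sum of functions of the form $\gamma\e^{-b/\gamma}$ and is therefore convex. Theorem~\ref{th:UO} and Jensen's inequality give
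$$
\frac{\alpha E_s}N+\frac Cs\geq\E\big[\alpha'f(k/\alpha')\big]\geq\alpha\big(\theta(s\alpha'/\alpha)-1\big).
$$
As $\alpha'/\alpha=1+\cO(N^{-1/5})$, we obtain $W_s\geq-CN^{-1/5}/s$ from \eqref{theta}. This is enough.

\emph{A configuration of low energy.} We use belts of triangular lattice, like \cite{Kab26}, but a rough estimate will do. Start from a northern cap of area $\lceil N^{4/5}\rceil$ and move south. On reaching a parallel of length $\lambda$, let $m:=\lfloor\lambda/d\rfloor$ and form a belt of $\lfloor N^{1/5}\rfloor$ consecutive zones, each of area $m$. Stop as soon as the southern cap that remains has area less than $2N^{4/5}$. This area is an integer, and it exceeds $N^{4/5}$ because a belt has area $\cO(N^{7/10})$.

Each belt is the image of a flat cylinder of circumference $md$ under an area-preserving map that sends horizontal lines to parallels and vertical lines to meridians. The parallels involved have length at least $cN^{2/5}$. Hence the differential of this map is within $\cO(N^{-1/5})$ of an isometry, and its second derivatives are $\cO(N^{-2/5})$. Tile the cylinder by $d\times d^{-1}$ rectangles, shifting each row by $d/2$, so that the centers form a triangular lattice. Their images are our \emph{belt points}. They are $c$-separated, they are at distance at least $c$ from the two caps, and each is within $\cO(N^{-2/5})$ of the barycenter of its cell. In each cap, place as many independent uniform points as the area of the cap.

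Let $s\leq s_1$. For a belt point $x_i$, let $\nu_i$ be $\delta_{x_i}$ minus the area measure of its cell. Taylor's formula in both variables gives
$$
\Big|\iint G_s\,\d\nu_i\,\d\nu_j\Big|\leq C\big(N^{-2/5}\sqrt s+s\big)^2G_{s/2}(x_i-x_j),
$$
and $\sum_jG_{s/2}(x_i-x_j)\leq C\min(1/s,N)$. The mean of $D_s$ is the sum of these double integrals, plus a variance at most $\min(1,sN)$ for each random point. Therefore
$$
\E[W_s]\leq\E[D_s]/N\leq C\big(s+N^{-1/5}\min(1,sN)\big).
$$

Let $s\geq s_1$. The pairs that involve a random point contribute at most $CN^{4/5}/s$ to the mean of $E_s$. There are $\cO(N^{9/10})$ belt points within distance $2N^{1/10}$ of the boundary of their belt, and the sum of $G_s$ over the other belt points is at most $C/s$ for each of them. Any other belt point sees, up to distance $N^{1/10}$, the distances of $\Lambda$ multiplied by $1+\cO(N^{-1/5})$. By \eqref{theta}, its sum is at most $\theta(s)-1+CN^{-1/5}/s$. Thus $\E[W_s]\leq CN^{-1/10}/s$.

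Integrating the two bounds, $\E\int_0^\infty W_s\,\d s/s\leq Cs_1$.
\end{proof}

From now on $x$ is a configuration as in Proposition~\ref{pr:key}. Since $N\geq\ell^A$, Lemma~\ref{le:W} gives
\begin{equation}\label{small}
\cW(x)\leq\ell^{-100}.
\end{equation}

\paragraph{Local order.}
Let $\eta:=\ell^{-17}$. An ordered pair of particles is a \emph{bond} if their distance lies in $[d-\eta,d+\eta]$. It is a \emph{flaw} if it is not a bond and their distance is at most $1.2\,d$. A particle is \emph{clean} if it belongs to no flaw, and \emph{regular} if it is clean and bonded to exactly six clean particles.

Two bonds from a particle to clean particles make an angle at least $\pi/3-C\eta$, and bonds are tangent to $\Sigma$ up to $\cO(1/\rho)$. So a particle has at most six clean neighbors, and those of a regular particle form a regular hexagon up to $\cO(\eta)$.

The next lemma is in the spirit of the rigidity estimates of \cite{MS26} and \cite{Che26}. We give a proof that needs only the inequality of Theorem~\ref{th:UO}.

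\begin{lemma}\label{le:regular}
All but $C\ell^{-16}N$ particles are regular.
\end{lemma}

\begin{proof}
Let $m:=\lceil10\sqrt{\log\ell}\,\rceil$. By \eqref{W} and \eqref{small}, averaging over $s\in[1,2]$, there is such an $s$ with
$$
\sum_{k=1}^{2m+1}\Big|\frac{E_{ks}}N-\big(\theta(ks)-1\big)\Big|\leq Cm\ell^{-100}.
$$
Put $q:=\e^{-\pi sd^2}\leq\e^{-3}$ and $t_{ij}:=G_s(x_i-x_j)$, and consider the polynomials
$$
P_1(t):=t\prod_{k=2}^m(t-q^k)^2,\qquad P_0(t):=(t-q)^2P_1(t).
$$
Their coefficients are bounded by $\prod_{k\geq1}(1+q^k)^2\leq C$. So for each of them, $\frac1N\sum_{i\neq j}P(t_{ij})$ is within $Cm\ell^{-100}$ of $\sum_{p\in\Lambda\setminus\{0\}}P(G_s(p))$. Every $G_s(p)$ is an integer power $q^k$, which occurs at most $Ck$ times, and $P_0(q^k)\leq q^{k+m^2}\leq q^k\ell^{-300}$ for $k>m$. It follows that
$$
\frac1N\sum_{i\neq j}P_0(t_{ij})\leq Cm\ell^{-100},\qquad\frac1N\sum_{i\neq j}P_1(t_{ij})\geq6P_1(q)-Cm\ell^{-100}.
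$$

If $(i,j)$ is not a bond then $|t_{ij}-q|\geq c\eta$, so these pairs contribute at most $Cm\ell^{-66}N$ to $\sum P_1(t_{ij})$. For a pair at distance at most $1.2\,d$ we have $t_{ij}\geq q^{1.44}$, whence $P_1(t_{ij})\geq c^m\geq1/\ell$; likewise $P_1(q)\geq1/\ell$. Thus there are at most $\ell^{-64}N$ flaws. For a bond, $P_1(t_{ij})\leq(1+Cm\eta)P_1(q)$. Thus there are at least $(6-\ell^{-16})N$ bonds.

Partition $\Sigma$ into pieces of diameter at most $1/2$, so that at most $C$ pieces come within distance $2$ of any given one. Let $f_k$ count the particles of the $k$th piece that are not clean. Two particles in one piece form a flaw. Hence the piece contains at most $1+f_k$ particles, and $\sum_kf_k^2$ is at most twice the number of flaws. The number of bonds with an endpoint that is not clean is then at most $C\sum_kf_k^2\leq C\ell^{-64}N$. So at least $(6-C\ell^{-16})N$ bonds join clean particles. Since no particle has more than six clean neighbors, the lemma follows.
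\end{proof}

\paragraph{The long range field.}
We split \eqref{Frullani} as in Ewald summation: $\log(1/|z|)=u(z)+w(z)+\text{const}$, where
$$
u:=\frac12\int_{\ell^{-2}}^\infty G_s\,\frac{\d s}s,\qquad w:=\frac12\int_0^{\ell^{-2}}(G_s-1)\,\frac{\d s}s.
$$
Differentiating under the integrals, we get for $k=1,2,3$
\begin{equation}\label{uw}
|\nabla^ku(z)|\leq C|z|^{-k}\e^{-|z|^2/\ell^2},\qquad|\nabla^kw(z)|\leq C(\ell+|z|)^{-k}.
\end{equation}
Let $U:=w*\nu$, a smooth function on $\R^3$, and
$$
M(y):=\sup_{|y'-y|\leq1}\Big(|\nabla^2U(y')|+\frac1\rho|\nabla U(y')|\Big).
$$

\begin{lemma}\label{le:field}
We have $\int_\Sigma M(y)^2\,\d y\leq C\ell^{-100}N$.
\end{lemma}

\begin{proof}
On $\R^3$, $G_s=(4s)^{3/2}G_{2s}*G_{2s}$. With $\Phi_s:=G_{2s}*\nu$, this gives $D_s=(4s)^{3/2}\int\Phi_s^2$ and $G_s*\nu=(4s)^{3/2}G_{2s}*\Phi_s$. For $s\leq1$ and $|\xi|\leq1$ we have $|\nabla^kG_{2s}(z+\xi)|\leq Cs^{k/2}G_s(z)$. By the Cauchy--Schwarz inequality,
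$$
\sup_{|y'-y|\leq1}|\nabla^k(G_s*\nu)(y')|^2\leq Cs^{k+3/2}\int_{\R^3}G_s(y-z)\Phi_s(z)^2\,\d z.
$$
The integral of the right side over $y\in\Sigma$ is at most $Cs^k\min(1/s,N)D_s$. This is at most $CsD_s$ for $k=2$, and at most $C\rho^2sD_s$ for $k=1$. Since $\nu$ has mass zero, $U=\frac12\int_0^{\ell^{-2}}G_s*\nu\,\d s/s$, and so
$$
\|M\|_{L^2(\Sigma)}\leq C\int_0^{\ell^{-2}}(sD_s)^{1/2}\,\frac{\d s}s\leq C\Big(\int_0^{\ell^{-2}}D_s\,\frac{\d s}s\Big)^{1/2}.
$$
We conclude by \eqref{W} and \eqref{small}.
\end{proof}

\paragraph{The harmonic crystal.}
Let $\mathcal B:=\{je_1+ke_2:1\leq j,k\leq L\}$. For $v:\Lambda\to\R^2$ supported in $\mathcal B$, define
$$
Q[v]:=\sum_{p\neq p'\in\Lambda}\nabla^2u(p-p')[v_p-v_{p'}].
$$
For related coercivity estimates, see \cite{Leb25}.

\begin{lemma}\label{le:Q}
The matrix $Q$ satisfies \eqref{Qbounds}.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{uw}. Let $Q_s$ be defined like $Q$, with $G_s$ in place of $u$. Extend $v$ periodically modulo $k\Lambda$. By Theorem~\ref{th:UO}, the Gaussian energy of $\{p+tv_p\}$ is minimal at $t=0$. Taking the second derivative and letting $k\to\infty$, we find that $Q_s\geq0$ for all $s$.

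Let $\mathcal E(v):=\sum_{j=1}^3\sum_p|v_{p+e_j}-v_p|^2$. We have the discrete Korn inequality
$$
\sum_{j=1}^3\sum_p\big(e_j\cdot(v_{p+e_j}-v_p)\big)^2\geq c\,\mathcal E(v).
$$
Indeed, the Fourier symbol of the left side is $4\sum_j\sin^2(\xi\cdot e_j/2)\,e_j\otimes e_j$. Since $e_1+e_2+e_3=0$, the second largest of the three numbers $|\sin(\xi\cdot e_j/2)|$ is at least half the largest, and any two of the $e_j$ are linearly independent.

Now $\nabla^2G_s(z)[\xi]=\big(4\pi^2s^2(z\cdot\xi)^2-2\pi s|\xi|^2\big)G_s(z)$, and $\sum_p|v_{p+z}-v_p|^2\leq C|z|^2\mathcal E(v)$ for $z\in\Lambda$. Keeping the positive term only for nearest neighbors, we get
$$
Q_s[v]\geq(cs^2-Cs)\,\e^{-\pi sd^2}\mathcal E(v),\qquad s\geq1.
$$
Integration in $s$ gives $Q\geq c\,\mathcal E$. On each of the two components of $v$, the form $\mathcal E$ dominates the Dirichlet Laplacian of an $L\times L$ square grid. The eigenvalues of the latter are at least $c(j^2+k^2)/L^2$, for $1\leq j,k\leq L$, and \eqref{Qbounds} follows.
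\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:key}]
\emph{Step 1: good cells.} Let $R:=\ell^4$. Fix, independently of $x$, a maximal $R$-separated set $\{c_\alpha\}\subset\Sigma$ for the geodesic distance. Its Voronoi cells $V_\alpha$ number at most $CN/R^2$. Each lies in the cap $B(c_\alpha,R)$ and is bounded by at most $C$ geodesic arcs. Let $\varphi_\alpha:\R^2\to\Sigma$ be the exponential map at $c_\alpha$. It is $1$-Lipschitz. On the disc of radius $20R$, its Jacobian lies in $[1-\ell^{-2},1]$, its differential is within $CR/\rho$ of a fixed linear isometry, and its second derivatives are $\cO(1/\rho)$. Recall that $\rho\geq c\,\ell^{1250}$.

Call $V_\alpha$ \emph{good} if it contains a particle and:
\begin{itemize}
\item[(i)] all the particles in $B(c_\alpha,20R)$ are regular;
\item[(ii)] $\sum_jG_{1/R^2}(x_j-c_\alpha)\leq R^3$;
\item[(iii)] $|\nabla^2U|+|\nabla U|/\rho\leq h$ on $B(c_\alpha,2R)$.
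\end{itemize}
By Lemma~\ref{le:regular}, (i) fails for at most $C\ell^{-16}N$ cells. The sum over $\alpha$ of the left side of (ii) is at most $CN$, so (ii) fails for at most $C\ell^{-12}N$ cells. If (iii) fails, then $M>h$ on a cap of radius $1$ inside $B(c_\alpha,3R)$; by Lemma~\ref{le:field}, this happens for at most $C\ell^{-84}N$ cells. A cell contains at most $CR^2$ regular particles. Hence at most $C\ell^{-4}N$ particles lie outside the good cells.

\emph{Step 2: a lattice in each good cell.} We pass from hexagons to a lattice by following paths, as in \cite{The06}. Work in the chart $\varphi_\alpha$ of a good cell. Choose a particle $z_0$ of the cell, and a congruent copy $\Lambda'$ of $\Lambda$ through $z_0$ which fits its hexagon up to $\cO(\eta)$. Two bonded regular particles share a bond, so their hexagons have the same orientation up to $\cO(\eta)$, modulo $\pi/3$. By induction, a particle reached from $z_0$ by a path of $k$ hexagon bonds is within $Ck^2\eta$ of $\Lambda'$.

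Let $|z|\leq5R$. If a regular particle is at distance at least $0.7\,d$ from $z$, then one of its six neighbors is closer to $z$ by at least $d/10$. So a path of at most $CR$ bonds, staying in the disc of radius $11R$, leads from $z_0$ to a particle within $0.7\,d$ of $z$. If $z$ is a particle, the path ends at $z$, because $z$ is clean. If $z\in\Lambda'$, it ends within $CR^2\eta=C\ell^{-9}$ of $z$.

Thus, in the disc of radius $5R$, every particle is within $C\ell^{-9}$ of $\Lambda'$, and every point of $\Lambda'$ is within $C\ell^{-9}$ of exactly one particle. Enlarging $C$, we can take $\Lambda'=g_\alpha\Lambda$, where $g_\alpha$ belongs to a fixed set of at most $\ell^C$ rigid motions. Put $\psi_\alpha:=\varphi_\alpha\circ g_\alpha$.

\emph{Step 3: the pattern.} In each good cell, consider the translates of $\mathcal B$ by $(L+\ell^2)\Lambda$. Keep those that lie in the disc of radius $R$ of the chart and are mapped by $\psi_\alpha$ into $V_\alpha$, at distance at least $\ell^2$ from its boundary. We call them \emph{blocks}. Distinct blocks are at distance at least $c\ell^2$ on $\Sigma$. Enumerate their points $p_1,\ldots,p_n$ block by block, and set $\chi_i(\xi):=\psi_\alpha(p_i+\xi)$, with $\alpha$ the index of the cell of $p_i$.

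In a good cell, the particles not matched with a block point lie in the corridors between the translates or within $CL$ of $\partial V_\alpha$. There are at most $C(R^2\ell^2/L+RL)\leq CR^2/\ell$ of them. Hence $N-n\leq CN/\ell$. By Step 2, after relabeling, $x_i=\chi_i(v_i^0)$ for $i\leq n$ with $v^0\in\cC$, and the other particles $y$ avoid the images of the $\chi_i$.

Define $K$ by
\begin{equation}\label{K}
K[\xi]:=-2\sum_{i,j\leq n}D\chi_i(0)\xi_i\cdot\nabla^2w\big(\chi_i(0)-\chi_j(0)\big)\,D\chi_j(0)\xi_j.
\end{equation}
Gaussians are positive definite, so $K\geq0$. Since $\nabla^2w(0)=-\pi\ell^{-2}\,\mathrm{Id}$, we have $\tr K\leq4\pi n/\ell^2$. The pattern is determined by the list of the good cells and of the $g_\alpha$. As $x$ varies, at most $(1+\ell^C)^{CN/R^2}\leq\frac12\e^{N/\ell}$ patterns occur.

\emph{Step 4: the Hessian.} It remains to check \eqref{Hess}. Let $v\in2\cC$, and write $\tilde x_i:=\chi_i(v_i)$ for $i\leq n$ and $\tilde x_i:=x_i$ for $i>n$. The points $\tilde x_1,\ldots,\tilde x_n$ are $c$-separated. We bound the norm of a symmetric matrix by the largest sum of the norms of the $2\times2$ entries in a row.

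Consider first $\sum_{i\neq j}u(\tilde x_i-\tilde x_j)$, and fix $i\leq n$ in the cell $V_\alpha$. Let $j$ be a particle matched in Step 2 with a lattice point $p$ such that $0<|p-p_i|\leq2R$. Then $\tilde x_j$ is within $Ch$ of $\psi_\alpha(p)$. By \eqref{uw}, the contribution of this pair to the diagonal entry, and to the entry $(i,j)$ when $j$ is in the block of $i$, differs from the corresponding term of $Q$ by at most
$$
Ch\,|p-p_i|^{-3}+CR/\rho.
$$
These errors add up to at most $Ch$. Every other particle is at a distance $r\geq R$ from $\tilde x_i$, and then $\e^{-r^2/\ell^2}\leq\e^{-\ell^6/2}G_{1/R^2}(x_j-c_\alpha)$. By (ii), these particles contribute less than $h$ in total. The same is true of the terms of $Q$ with $|p-p_i|>2R$, and of the entries linking distinct blocks, which are at distance at least $c\ell^2$. So this part of the Hessian is within $Ch$ of $Q^\oplus$.

Next consider $\sum_{i,j}w(\tilde x_i-\tilde x_j)$; we may include the diagonal, as $w(0)=0$. Let $\tilde U:=w*(\sum_j\delta_{\tilde x_j}-\vol)$. Since $w*\vol$ is constant on $\Sigma$, the Hessian of this sum in the direction $\xi$ equals
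$$
K_v[\xi]+2\sum_{i\leq n}\Big(\nabla^2\tilde U(\tilde x_i)\big[D\chi_i(v_i)\xi_i\big]+\nabla\tilde U(\tilde x_i)\cdot D^2\chi_i(v_i)[\xi_i]\Big),
$$
where $K_v$ is given by \eqref{K} with $\chi_i,D\chi_i$ evaluated at $v_i$ instead of $0$. For any $z\in\Sigma$, \eqref{uw} and the separation give
$$
\sum_{j\leq n}\ \sup_{|\zeta|\leq1}\Big(|\nabla^3w(z-\tilde x_j+\zeta)|+\frac1\rho|\nabla^2w(z-\tilde x_j+\zeta)|\Big)\leq C+C\,\frac{\log N}\rho\leq C.
$$
Only the first $n$ particles move, each by at most $Ch$, and $|D^2\chi_i|\leq C/\rho$. Therefore $\|K_v-K\|\leq Ch$, and $|\nabla^2(\tilde U-U)|+|\nabla(\tilde U-U)|/\rho\leq Ch$ on $\Sigma$. By (iii), the sum over $i$ is at most $Ch|\xi|^2$ in absolute value. So this part of the Hessian is within $Ch$ of $K$, and \eqref{Hess} is proved.
\end{proof}

\end{document}
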